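\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\title{\textbf{The valency of Shilla distance-regular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A distance-regular graph with diameter 3 and valency $k$ is Shilla if $a_3$ is its second largest eigenvalue. Koolen and Park proved that only finitely many such graphs have a given value of $b=k/a_3$, by showing that $k<4b^{10}$. We prove that $k<4b^5$, that $k\le(\frac12+o(1))b^5$ as $b\to\infty$, and that the number of vertices is $O(b^6)$. If $b_2\ge\frac52c_2$, we obtain $k=O(b^4)$. The proofs rest on new existence conditions for Shilla graphs.

\bigskip\noindent
{\bf Key Words: distance-regular graph; Shilla graph; valency bound}\\
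{\bf 2020 Mathematics Subject Classification: 05E30}
\end{abstract}

\section{Introduction}

This paper concerns the size of a Shilla graph, that is, a distance-regular graph with diameter 3 whose second largest eigenvalue is $a_3$. (Notation is explained in the next section.) Koolen and Park \cite{KP} introduced these graphs and showed that the valency is $k=ba_3$ for an integer $b\ge2$. Their main theorem \cite[Theorem 9]{KP} says that each $b$ occurs for only finitely many graphs, and its proof gives $k<4b^{10}$. For graphs that are not $Q$-polynomial with respect to $a_3$ they obtained $k<b^5(b+1)^2$ \cite[Lemma 14]{KP}.

Later work has treated small values of $b$ \cite{MB21,MBG} and special families of intersection arrays \cite{Bel,MB17,MBGN}. The bound of \cite{KP} on the smallest eigenvalue was recently extended to all distance-regular graphs with diameter at least 3 \cite{HHL}. We know of no improvement of the two valency bounds.

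We will show that every Shilla graph has $k<4b^5$ (Theorem~\ref{main}), which improves both bounds for all $b\ge2$. Theorem~\ref{asym} lowers the constant to $\frac12+o(1)$, bounds the number of vertices by $O(b^6)$, and gives $k=O(b^4)$ whenever $b_2\ge\frac52c_2$. We have not been able to remove this last hypothesis.

Section 2 fixes notation and estimates two multiplicities. Section 3 contains the existence conditions, and in Section 4 we derive the bounds from them.

\section{Definitions and preliminaries}

Our notation follows \cite{BCN}. For a vertex $x$ of a connected graph $\Gamma$, let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$, and let $\Gamma(x)=\Gamma_1(x)$. The graph is {\em distance-regular} if $p^l_{ij}=|\Gamma_i(x)\cap\Gamma_j(y)|$ depends only on $i$, $j$ and $l=d(x,y)$. We put $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$, $k_i=p^0_{ii}$, $k=k_1$ and $n=|V(\Gamma)|$. The {\em local graph} $\Delta(x)$ is the subgraph induced on $\Gamma(x)$.

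Let $A_i$ be the distance-$i$ matrix, and let $\theta_0>\theta_1>\cdots$ be the eigenvalues of $A=A_1$, with multiplicities $m_j$. The projection onto the $\theta_j$-eigenspace is $E_j=\frac{m_j}{n}\sum_iu_i(\theta_j)A_i$. Here the {\em standard sequence} of $\theta$ is given by $u_0=1$, $u_1=\theta/k$ and $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. We write $X\preceq Y$ if $Y-X$ is positive semidefinite.

We need three known results, due to Terwilliger, Delsarte and Metsch.

\begin{theorem}\label{known}
Let $\Gamma$ be distance-regular with diameter 3 and smallest eigenvalue $-m$.
\begin{description}
\item[$(i)$] {\rm\cite[Theorem 4.4.3]{BCN}} The second largest eigenvalue of $\Delta(x)$, counted with multiplicity, is at most $-1+b_1/(m-1)$.
\item[$(ii)$] {\rm\cite[Proposition 4.4.6]{BCN}} A clique has at most $1+k/m$ vertices. If it attains this bound (a {\em Delsarte clique}), then a vertex at distance 1 from it has exactly $\psi$ neighbors in it, where $\psi$ depends only on $\Gamma$.
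\item[$(iii)$] {\rm(See \cite[Proposition 9.1]{DKT}.)} Let $\ell$ be a positive integer with $a_1+1>(2\ell-1)(c_2-1)$ and $k<(\ell+1)(a_1+1)-\binom{\ell+1}{2}(c_2-1)$. Call a maximal clique with at least $a_1+2-(\ell-1)(c_2-1)$ vertices a {\em line}. Then each edge is on exactly one line and each vertex is on at most $\ell$ lines.
\end{description}
\end{theorem}

From now on $\Gamma$ is a Shilla graph, and
\[
a=a_3,\quad b=k/a,\quad q=b-1,\quad c=c_2,\quad s=b_2/c_2,\quad r=\theta_2,\quad m=-\theta_3 .
\]
By \cite[Section 4]{KP} we have $a_1=a-b$, $b_1=q(a+1)$ and $c_3=qa$, so that $k_3=bs(a+1)$. Moreover $r$ and $-m$ are the roots of $(\theta+b)(\theta-a+b_2)+c(\theta+1)$. By \cite[Lemma 8 and Corollary 16]{KP},
\begin{equation}\label{old}
c\ge\frac{2a-b^2+b+2}{b(b+1)},\qquad b<m<b^2 .
\end{equation}
Define
\[
\alpha=\frac{m-b}{q},\qquad \beta=\frac{r+b}{q},\qquad \omega=(s+1)\alpha,\qquad \rho=a+b+\frac{a+1}{s}.
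\]
Then $0<\alpha<b$. In the variable $t=\theta+b$ the quadratic above is $t^2-(a+b-(s+1)c)t-cq$, with roots $q\beta$ and $-q\alpha$. Its coefficients and its value at $\theta=a$ give
\begin{gather}
c=q\alpha\beta,\qquad a+m=q\beta(\omega+1)=c\Big(s+1+\frac1\alpha\Big)=(s+1)c\Big(1+\frac1\omega\Big),\label{id1}\\
a-r=q(\omega\beta-\alpha),\qquad (a-r)(a+m)=sc\rho .\label{id2}
\end{gather}
The standard sequences of $a$ and $r$ are, respectively,
\begin{equation}\label{seq}
\Big(1,\ \frac1b,\ 0,\ -\frac1{bs}\Big),\qquad
\Big(1,\ \frac rk,\ -\frac{(a-r)(r+b)}{kb_1},\ \frac{r+b}{b(a+1)}\Big).
\end{equation}
Hence
\[
G:=bI+A-\tfrac1sA_3
\]
is a positive multiple of $E_1$. As $(G^2)_{xx}=b^2+k+k_3/s^2=b\rho$, we have $G=\rho E_1$. The other entries of $G^2=\rho G$ give
\begin{equation}\label{p33}
p^1_{33}=s(a+1),\qquad p^2_{33}=s^2c,\qquad p^3_{33}=s(a+b)-(a+1).
\end{equation}

\begin{lemma}\label{mult}
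We have $n=(k-r)(k+m)/c$, and
\[
m_1<b^2s\Big(b+\frac q\omega\Big),\qquad
m_2=\frac{kb_1(k+m)}{(a-r)(r+m)(r+b)}<\frac{qb^2(\omega+1)^3}{\omega}.
\]
\end{lemma}
\begin{proof}
An entry of $E_j=\prod_{i\ne j}(A-\theta_iI)/(\theta_j-\theta_i)$ at distance 3 equals $c_2c_3/\prod_{i\ne j}(\theta_j-\theta_i)$, and it also equals $m_ju_3(\theta_j)/n$. Taking $j=0,2$ gives the formulas for $n$ and $m_2$. Since $\omega>\alpha$,
\begin{equation}\label{ratio}
\frac{r+1}{a-r}=\frac{\beta-1}{\omega\beta-\alpha}<\frac1\omega,\qquad\text{and so}\qquad \frac{b_1}{a-r}<q\Big(1+\frac1\omega\Big).
\end{equation}
Both $k/(r+m)$ and $(k+m)/(r+b)$ are less than $b(a+m)/(r+b)=b(\omega+1)$. This bounds $m_2$. Finally, (\ref{id2}) gives
\[
m_1=\frac{\tr G}{\rho}=bs\cdot\frac{k+m}{a+m}\cdot\frac{k-r}{a-r}<b^2s\Big(b+\frac{qr}{a-r}\Big),
\]
and we apply (\ref{ratio}) again.
\end{proof}

\section{New existence conditions}

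The conditions in this section exploit the equality $u_2(a)=0$. Fix a vertex $x$, and let $F$ be the principal submatrix of $G$ on $\Gamma(x)$. Then $F-bI$ is the adjacency matrix of $\Delta(x)$, and $F\one=a\one$. From $\tr F$, $\tr F^2$ and Theorem~\ref{known}$(i)$, the eigenvalues $t$ of $F$ on $\one^\perp$ satisfy
\begin{equation}\label{local}
\sum t=aq(b+1),\qquad \sum t^2=aq(a+b^2),\qquad 0\le t\le q+\frac{a+1}{\alpha+1}.
\end{equation}
Let $K=\ker F$ and $h=\dim K$. As in Terwilliger's multiplicity argument \cite[Theorem 4.4.4]{BCN}, the rank of $F$ is at most $m_1$, so
\[
k-m_1\le h<k .
\]
Extend each $v\in K$ by zeros to $V(\Gamma)$. Then $v\perp\one$, and $Gv=0$ because $G$ is positive semidefinite. So $E_0v=E_1v=0$, and there is a vector $v'$ supported on $\Gamma_2(x)$ with
\begin{equation}\label{ker}
Av=-bv+v',\qquad A_3v=sv',\qquad (r+m)E_2v=(m-b)v+v'.
\end{equation}

\begin{lemma}\label{first}
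The following hold:
\begin{description}
\item[$(i)$] $\omega\le b\alpha+q+q(\alpha^2+b)/c$;
\item[$(ii)$] $m_1>a(1-b/\omega)$.
\end{description}
\end{lemma}
\begin{proof}
$(i)$ The complement of $\Delta(x)$ has adjacency matrix $J+qI-F$ and valency $b_1$. An entry of $F^2$ at two distinct non-adjacent vertices is at most $c-1$. By (\ref{local}),
\[
kb_1(c-1)\ge\tr\big((J+qI-F)F^2\big)=b_1a^2-\sum(t-q)t^2\ge b_1a^2-\frac{b_1a(a+b^2)}{\alpha+1}.
\]
Thus $a\alpha-b^2\le b(c-1)(\alpha+1)$. Now substitute $a\alpha=c(\omega+1)-(b+q\alpha)\alpha$, which follows from (\ref{id1}).

$(ii)$ For a unit vector $v\in K$ we have $\|Av\|^2=v^{\sf T}(kI+a_1A+cA_2)v=b^2+cq$, so $\|v'\|^2=cq$. Let $H$ be the $\Gamma_2(x)\times\Gamma(x)$ submatrix of $A+A_3$. Each of its rows has $\sigma:=(s+1)c$ ones, and $Hv=(s+1)v'$. Evaluating $H^{\sf T}H$ on $\one$ and on $K$ gives
\[
k_2\sigma=\tr(H^{\sf T}H)\ge k_2\sigma^2/k+h(s+1)^2cq .
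\]
As $k_2=kq(a+1)/c$, this says $h\le(a+1)(k-\sigma)/\sigma$. By (\ref{id1}), $(a+1)/\sigma<1+1/\omega$. Hence $m_1\ge k-h>a-k/\omega$.
\end{proof}

Next we examine the image of $K$ under $E_2$. The operator in part $(iii)$ of the proof is a multiplication operator of the kind used in the study of Krein parameters and Norton algebras \cite{CGS}.

\begin{lemma}\label{second}
If $\beta>2$, then the following hold:
\begin{description}
\item[$(i)$] $k\le m_2$, and hence $a<qb(\omega+1)^3/\omega$;
\item[$(ii)$] $\displaystyle\frac{m_2}{m_2-h}\le\frac{m_2}{k_3}+\Big(1+\frac1\omega\Big)\Big(1+\frac mk\Big)\Big(\frac{q(a+b)}{b(a+1)}+\frac1q\Big)$;
\item[$(iii)$] $\displaystyle\frac{hm_2}{m_2-h}\le\frac{\rho k(a+1)}{(a-r)^2}$.
\end{description}
\end{lemma}
\begin{proof}
The hypothesis gives $r>0$. By (\ref{id2}) it also gives $(a+m)/\rho=s\beta/((s+1)\beta-1)<1$. Write $u_i=u_i(r)$, and let $e_w$ be the characteristic vector of a vertex $w$.

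$(i)$ The principal submatrix of $(r+m)E_2=A+mI-\frac{a+m}{\rho}G-\frac{k+m}{n}J$ on $\Gamma(x)$ is
\[
(m-b)I+\Big(1-\frac{a+m}{\rho}\Big)F-\frac{k+m}{n}J .
\]
It is positive definite on $\one^\perp$. Its eigenvalue on $\one$ is also positive, since $E_2Ae_x=rE_2e_x\ne0$. So $E_2$ has rank at least $k$, and Lemma~\ref{mult} gives the bound on $a$.

$(ii)$ By (\ref{ker}), the space $E_2K$ has dimension $h$ and is orthogonal to $E_2e_w$ for every $w\in\Gamma_3(x)$. Hence the principal submatrix $U$ of $\frac n{m_2}E_2$ on $\Gamma_3(x)$ has rank at most $m_2-h$, and $k_3^2=(\tr U)^2\le(m_2-h)\tr U^2$. By (\ref{seq}), each of $|u_1|$, $q|u_2|$, $|u_3|$ is at most $(r+b)/k$. Also $p^3_{31}+p^3_{33}<s(a+b)$ and $p^3_{32}\le k_3$. Therefore
\[
\frac1{m_2-h}\le\frac1{k_3}\sum_{i=0}^3p^3_{3i}u_i^2\le\frac1{k_3}+\frac{(r+b)^2}{k^2}\Big(\frac{a+b}{b(a+1)}+\frac1{q^2}\Big).
\]
Multiply by $m_2$, and note that $m_2(r+b)^2/k^2<q(1+1/\omega)(1+m/k)$ by Lemma~\ref{mult} and (\ref{ratio}).

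$(iii)$ Let $g=Ge_x$, and regard $M=E_2\operatorname{diag}(g)E_2$ as a symmetric operator on the $r$-eigenspace. Its trace is $0$, as $g\perp\one$. By (\ref{ker}) it acts on $E_2K$ as the scalar $\delta=(m-b)/(r+m)$. Its other $m_2-h$ eigenvalues therefore sum to $-h\delta$, whence
\[
\tr M^2\ge h\delta^2+\frac{h^2\delta^2}{m_2-h}=\frac{hm_2\delta^2}{m_2-h}.
\]
On the other hand $\tr M^2=g^{\sf T}(E_2\circ E_2)g$, where $\circ$ is the entrywise product. We have $\|g\|^2=b\rho$, and $A_0,\dots,A_3$ act on $g$ as $1,a,0,-(a+1)$. So
\[
\tr M^2=b\rho\,\frac{m_2^2}{n^2}\big(1+au_1^2-(a+1)u_3^2\big)=b\rho\,\frac{m_2^2}{n^2}\cdot\frac{(k-r)^2}{b^2a(a+1)}.
\]
By Lemma~\ref{mult} and $cq=(r+b)(m-b)$, we have $m_2/n=\delta k(a+1)/((k-r)(a-r))$. This gives $(iii)$.
\end{proof}

The next lemma deals with small $c_2$. Its proof adapts arguments of Koolen and Bang \cite[Lemma 4.2 and Theorem 5.3]{KB}; the use of the incidence matrix goes back to Godsil \cite{God}.

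\begin{lemma}\label{geom}
If $a\ge8bc$, then $a<8b^3$ and $a^2<16b^4c$.
\end{lemma}
\begin{proof}
Theorem~\ref{known}$(iii)$ applies with $\ell=2b$, since $a_1+1>4bc$ and $k<(2b+1)(a+1-bc)$. Every line has at least $6b$ vertices, so there are at most $n/3$ lines.

Let $\ell_y$ be the number of lines on a vertex $y$. By Theorem~\ref{known}$(ii)$ we have $\ell_y\ge m$, with equality exactly when all these lines are Delsarte cliques. In that case call $y$ {\em good}. The vertex-line incidence matrix $B$ satisfies $BB^{\sf T}=(A+mI)+\operatorname{diag}(\ell_y-m)$, and both summands are positive semidefinite. So at most $\operatorname{rank}B\le n/3$ vertices are not good. The distance-2 graph is regular, so its co-cliques have at most $n/2$ vertices. Hence there are good vertices $y,z$ at distance 2. In particular, $m$ is an integer with $b<m\le2b$.

A line through $z$ that meets $\Gamma(y)$ contains $\psi$ neighbors of $y$. They lie on $\psi$ different lines through $y$, and each of these lines contains $\psi$ neighbors of $z$. Thus $\psi\le2b$ and $\psi^2\le c$. Counting the triangles on an edge at $y$ gives $a_1=k/m-1+(m-1)(\psi-1)$, so
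\[
\frac am\le a-\frac km=b-1+(m-1)(\psi-1)<m\psi .
\]
Hence $a<4b^2\psi$, and both claims follow.
\end{proof}

Our last condition links the neighborhoods of adjacent vertices. Choose vectors $\hat w\in\mathbb R^{m_1}$, $w\in V(\Gamma)$, with Gram matrix $G$. Then $\sum_w\hat w\hat w^{\sf T}=\rho I$. For a vertex $y$ put
\[
T_i(y)=\sum_{w\in\Gamma_i(y)}\hat w\hat w^{\sf T},\qquad N_y=I+\hat y\hat y^{\sf T}-\frac1\gamma T_3(y),
\qquad\text{where }\gamma=\frac{(s+1)c}{b}.
\]
Put also $\nu=b+1-(a+1)/(s\gamma)$. Since $\sum_{w\in\Gamma_i(y)}\hat w=k_iu_i(a)\hat y$, the vector $\hat y$ is an eigenvector of $T_1(y)$, $T_3(y)$ and $N_y$, with eigenvalues $a$, $(a+1)/s$ and $\nu$. On $\hat y^\perp$ we have $N_y\preceq I$. The matrices $T_1(x)$ and $F$ have the same non-zero eigenvalues, so (\ref{local}) also holds for the eigenvalues of $T_1(x)$ on $\hat x^\perp$.

\begin{proposition}\label{key}
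Let $x$ be a vertex and $T=T_1(x)$. For every $\xi>0$,
\[
\nu^2\big(\tr T^{3/2}\big)^2\le\tr\big((T^2+bqT)(T+\xi I)^{-1}\big)\sum_{y\in\Gamma(x)}\tr\big((T+\xi I)N_y^2\big).
\]
\end{proposition}
\begin{proof}
By (\ref{p33}), the number $\hat w^{\sf T}T_3(y)\hat w=\sum_{z\in\Gamma_3(y)}G_{zw}^2$ equals $b(a+1)/s$, $(a+1)/s$ or $(s+1)c$ according as $d(y,w)$ is $0$, $1$ or $2$. Hence
\begin{equation}\label{form}
\hat w^{\sf T}N_y\hat w=\nu G_{yw}\qquad\text{whenever }d(y,w)\le2 .
\end{equation}
Below, all indices run over $\Gamma(x)$. Let $L_y=\sum_w(F^{1/2})_{yw}\hat w\hat w^{\sf T}$. By (\ref{form}),
\[
\sum_y\tr(L_yN_y)=\nu\tr F^{3/2}=\nu\tr T^{3/2}.
\]
The off-diagonal entries of $F$ are $0$ or $1$, so $F\circ F=F+bqI$. Therefore
\[
\sum_yL_y^2=\sum_{w,z}F_{wz}^2\,\hat w\hat z^{\sf T}=T^2+bqT .
\]
Now apply the Cauchy--Schwarz inequality, for the trace inner product, to the families $\big((T+\xi I)^{-1/2}L_y\big)_y$ and $\big((T+\xi I)^{1/2}N_y\big)_y$.
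\end{proof}

\section{Bounds for Shilla distance-regular graphs}

We begin with the explicit bound.

\begin{theorem}\label{main}
Every Shilla distance-regular graph satisfies $k<4b^5$.
\end{theorem}
\begin{proof}
Suppose that $a\ge4b^4$. By (\ref{old}), $c>(a+m)/(b(b+1))>4bq$. So (\ref{id1}) gives $\beta>4$ and $1/\omega<1/\alpha<b(b+1)$. In particular Lemma~\ref{second}$(i)$ applies.

If $\omega\le\frac12$, it gives $a<\frac{27}8qb^2(b+1)<4b^4$. The function $(\omega+1)^3/\omega$ increases for $\omega\ge\frac12$, and at $\omega=2b-\frac12$ it is less than $4(b^2+b+1)$. So $\frac12\le\omega\le2b-\frac12$ gives $a<4b(b^3-1)$. We conclude that $\omega>2b-\frac12$.

By Lemma~\ref{first}$(i)$,
\[
\omega<b\alpha+q+\frac{\alpha^2+b}{4b}.
\]
For $\alpha\le1$ the right-hand side is less than $2b-\frac12$, so $1<\alpha<b$. Then $\alpha^2+b<(b+1)\alpha$, and hence $\omega-q<(b+\frac12)\alpha$. It follows that
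\[
s+1=\frac\omega\alpha<\Big(b+\frac12\Big)\frac{\omega}{\omega-q}<2b-\frac12 .
\]
The function $(b\omega+q)/(\omega-b)$ decreases for $\omega>b$. So Lemmas~\ref{mult} and~\ref{first}$(ii)$ give
\[
a<b^2s\,\frac{b\omega+q}{\omega-b}<b^2\,\frac{(2b-\frac32)(2b^2+\frac b2-1)}{b-\frac12}
=b^2\,\frac{4b^3-2b^2-\frac{11}4b+\frac32}{b-\frac12}<4b^4,
\]
a contradiction.
\end{proof}

To go further, we describe the graphs whose valency is much larger than $b^4$. We write $f\simeq g$ if $f/g\to1$.

\begin{proposition}\label{limit}
Along any sequence of Shilla graphs with $k/b^4\to\infty$,
\[
1-o(1)\le s\le1+\sqrt2+o(1),\qquad \omega\le(1+o(1))b,\qquad k\le\frac{1+o(1)}{s+1}\,b^5 .
\]
\end{proposition}
\begin{proof}
We discard finitely many terms whenever necessary. We have $a/b^3\to\infty$, so $b\to\infty$ by Theorem~\ref{main}, and $a<8bc$ by Lemma~\ref{geom}. With (\ref{id1}) this gives
\[
c/b^2\to\infty,\qquad\beta\to\infty,\qquad s=O(b),\qquad 1/\omega<1/\alpha=O(b).
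\]
If $\omega\le1$, then Lemma~\ref{second}$(i)$ gives $a=O(b^3)$. So $\omega>1$, and the same lemma shows that $\omega^2/b\to\infty$. Now (\ref{id1}) and Lemma~\ref{mult} yield
\begin{equation}\label{basic}
\begin{gathered}
a\simeq(s+1)c,\qquad r=o(a),\qquad \rho\simeq\frac{s+1}{s}\,a,\qquad\gamma\simeq\frac ab,\\
m_1\le(1+o(1))b^3s=o(k),\qquad h\simeq k,\qquad m_2\le(1+o(1))b^3\omega^2 .
\end{gathered}
\end{equation}
Also $s\ge1-o(1)$, since $p^3_{33}\ge0$.

\medskip\noindent{\bf Claim}: $\limsup s\le1+\sqrt2$.

\medskip\noindent{\bf Proof of claim}: Otherwise pass to a subsequence on which $s\to s_0$, where $1+\sqrt2<s_0\le\infty$. We estimate the terms in Proposition~\ref{key}. By (\ref{id1}),
\[
\lambda:=\frac{a+1}{b\gamma}=1+\frac1\omega+O\Big(\frac{b^2}a\Big),\qquad
\nu=b+1-\frac{b\lambda}{s}\simeq b\Big(1-\frac1s\Big).
\]
We have $\tr T_3(y)=bk_3$ and $\tr T_3(y)^2=k_3(b^2+a+p^3_{33}/s^2)$. The summand $\hat y\hat y^{\sf T}$ of $N_y$ only changes one eigenvalue, from $\nu-b$ to $\nu$. Using $m_1<b^3s(1+1/\omega)$, we get
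\begin{align*}
\tr N_y^2&=m_1-2b^3s\lambda+b^3s\lambda^2\Big(1+\frac1s-\frac1{s^2}+O\Big(\frac{b^2}a\Big)\Big)+O(b^2)\\
&\le b^3\Big(\frac s\omega+s(\lambda-1)^2+\lambda^2\Big(1-\frac1s\Big)+O\Big(\frac{sb^2}a\Big)\Big)+O(b^2).
\end{align*}
Since $s/\omega<1/\alpha$, $\omega\to\infty$ and $sb^2/a\to0$, it follows that
\begin{equation}\label{Phi}
\tr N_y^2\le(1+o(1))\Phi,\qquad\text{where }\Phi=b^3\Big(1-\frac1s+\frac1\alpha\Big)\ge\frac{b^3}2 .
\end{equation}

Let $\Psi$ be the average of $\tr(T_1(x)N_y^2)$ over all ordered pairs $(x,y)$ of adjacent vertices. For fixed $y$,
\[
\frac1k\sum_{x\in\Gamma(y)}T_1(x)=\hat y\hat y^{\sf T}+\frac{a_1}kT_1(y)+\frac ckT_2(y)\preceq\hat y\hat y^{\sf T}+\frac1bT_1(y)+\frac{c\rho}kI .
\]
As $c\rho/k\simeq a/(bs)$, this gives
\[
\Psi\le b\nu^2+\frac1b\max_y\tr\big(T_1(y)N_y^2\big)+(1+o(1))\frac{a\Phi}{bs}.
\]
The direction $\hat y$ contributes $a\nu^2=O(ab^2)$ to $\tr(T_1(y)N_y^2)$. We bound the contribution of $\hat y^\perp$ in two ways.

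First, $0\preceq T_3(y)\preceq\rho I$ gives $N_y^2\preceq I+\rho\gamma^{-2}T_3(y)$ on $\hat y^\perp$. Since $\tr T_1(y)=ab^2$ and $\tr(T_1(y)T_3(y))=k(a+1)/s$, the contribution is $O(ab^2+ab^3/s)=O(ab^3/s)$.

Second, if $s_0<\infty$, then $\alpha=\omega/(s+1)\to\infty$. By (\ref{local}) the eigenvalues of $T_1(y)$ on $\hat y^\perp$ are then $o(a)$, so the contribution is $o(a\Phi)$. Altogether,
\begin{equation}\label{Psi}
\Psi=O\Big(\frac{a\Phi}{bs}\Big),\qquad\text{and}\qquad\Psi\le(1+o(1))\frac{a\Phi}{bs}\quad\text{if }s_0<\infty .
\end{equation}

Choose $x$ such that $T=T_1(x)$ satisfies $\sum_{y\in\Gamma(x)}\tr(TN_y^2)\le k\Psi$. Let $(f_i)$ be an orthonormal basis of $\hat x^\perp$ with $Tf_i=t_if_i$, and put $\nu_i=f_i^{\sf T}N_xf_i$. By (\ref{form}), $\tr(TN_x)=k\nu$. Hence
\begin{equation}\label{nu}
\nu_i\le1,\qquad\sum\nu_i^2\le(1+o(1))\Phi,\qquad\sum t_i\nu_i=aq\nu .
\end{equation}

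\medskip\noindent{\em Case 1: $s_0<\infty$.} Here $\Phi\simeq b^3(1-1/s)$. Put $\tau_i=t_i/\gamma$. By (\ref{local}) and (\ref{nu}),
\[
\sum\tau_i\simeq\sum\tau_i^2\simeq b^3,\qquad\sum\tau_i\nu_i\simeq b^3\Big(1-\frac1s\Big).
\]
There are at most $(1+o(1))b^3s$ indices $i$, and $\sum\nu_i=m_1-b^3s\lambda+O(b)\le o(b^3)$. Expanding the square, we find
\[
\sum\Big(\tau_i-\nu_i-\frac1s\Big)^2\le b^3\Big(1+\Big(1-\frac1s\Big)+\frac1s-2\Big(1-\frac1s\Big)-\frac2s+o(1)\Big)=o(b^3).
\]
Let $\tau_i'=\min\{\tau_i,1+1/s\}$. As $\nu_i\le1$, we get $\sum(\tau_i-\tau_i')^2=o(b^3)$, and so $\sum(\tau_i')^2\simeq b^3$. Since $\tau_i^{3/2}\ge(\tau_i')^2/\sqrt{1+1/s}$,
\[
\big(\tr T^{3/2}\big)^2\ge(1-o(1))\frac{s}{s+1}\,a^3b^3 .
\]
Apply Proposition~\ref{key} with $\xi=bq$, which is $o(a/b)$. The first factor on its right-hand side is $\tr T=ab^2$. By (\ref{Phi}) and (\ref{Psi}), the second is at most $(1+o(1))a^2\Phi/s$. Dividing by $a^3b^5$ and taking limits gives
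\[
\Big(1-\frac1{s_0}\Big)^2\frac{s_0}{s_0+1}\le\frac1{s_0}\Big(1-\frac1{s_0}\Big).
\]
This says $s_0^2-2s_0-1\le0$, which contradicts $s_0>1+\sqrt2$.

\medskip\noindent{\em Case 2: $s_0=\infty$.} Here $\nu\simeq b$. By (\ref{nu}) and H\"older's inequality,
\[
(aq\nu)^3\le\Big(\sum t_i^{3/2}\Big)^2\sum_{\nu_i>0}\nu_i^3\le(1+o(1))\Phi\,\big(\tr T^{3/2}\big)^2 .
\]
Take $\xi=a/(bs)$. At most $O(\Phi)$ indices have $\nu_i\ge\frac12$. The sum of $t_i/\xi$ over the other indices is at most
\[
\frac2\xi\sum t_i(1-\nu_i)=\frac{2aq(b+1-\nu)}\xi=O(b^3).
\]
So $\tr(T(T+\xi I)^{-1})=O(\Phi)$, and the first factor in Proposition~\ref{key} is $O(b^2(a+\Phi))$. The second is $O(a^2\Phi/s)$ by (\ref{Phi}) and (\ref{Psi}). Thus $a^3b^8/\Phi=O(a^2b^2(a+\Phi)\Phi/s)$. As $a\ge b^3$, this gives
\[
s=O\big((\Phi/b^3)^3\big)=O\big((1+1/\alpha)^3\big).
\]
Since $s\to\infty$, we obtain $\alpha=O(s^{-1/3})$, that is, $\omega=O(s^{2/3})$.

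On the other hand, Lemma~\ref{second}$(ii)$ with $k_3>sk$ gives
\[
\frac h{m_2}\le\frac{m_2}{sk}+O\Big(\frac1\omega+\frac1b\Big)=\frac{m_2}{sk}+O(s^{-1/2}),
\]
where we used $\omega^2/b\to\infty$ and $s=O(b)$. As $h\simeq k$, it follows that $k/m_2=O(s^{-1/2})$. By (\ref{basic}),
\[
k=O(b^3\omega^2s^{-1/2})=O(b^3s^{5/6})=o(b^4),
\]
a contradiction. This proves the claim.

\medskip
Now $s$ is bounded, so $m_1=O(b^3)=o(a)$, and Lemma~\ref{first}$(ii)$ gives $\omega\le(1+o(1))b$. Hence $m_2\le(1+o(1))b^5$. Finally, Lemma~\ref{second}$(iii)$ and (\ref{basic}) give $m_2/(m_2-h)\le(1+o(1))(s+1)/s$, that is, $h\le(1+o(1))m_2/(s+1)$. As $h\simeq k$, the proof is complete.
\end{proof}

\begin{theorem}\label{asym}
There is an absolute constant $C$ such that the following hold for Shilla distance-regular graphs with $n$ vertices and valency $k=ba_3$:
\begin{description}
\item[$(i)$] $k\le(\frac12+o(1))b^5$ as $b\to\infty$;
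\item[$(ii)$] if $b_2\ge\frac52c_2$, then $k\le Cb^4$;
\item[$(iii)$] $n\le Cb^6$.
\end{description}
\end{theorem}
\begin{proof}
If $(i)$ fails, there are $\varepsilon>0$ and a sequence of graphs with $b\to\infty$ and $k\ge(\frac12+\varepsilon)b^5$. If $(ii)$ fails for every $C$, there is a sequence with $s\ge\frac52$ and $k/b^4\to\infty$. Both contradict Proposition~\ref{limit}.

For $(iii)$, suppose that $n/b^6\to\infty$ along a sequence. By Lemma~\ref{mult}, $n\le4k^2/c$, so $a^2/(b^4c)\to\infty$. Lemma~\ref{geom} then shows that eventually $a<8bc$, and hence $a/b^3\to\infty$. By Proposition~\ref{limit} and (\ref{basic}), $a/c$ is bounded. Since $a<4b^4$ by Theorem~\ref{main}, $a^2/(b^4c)$ is bounded too, a contradiction.
\end{proof}

\noindent{\bf Remark}: The same proof works with any constant greater than $1+\sqrt2$ in place of $\frac52$. If $\Gamma$ is $Q$-polynomial with respect to $\theta_1$, then $m=b(bs+1)/(s+1)$ by \cite[Corollary 17]{KP}, so $\omega=bs$. For these graphs Proposition~\ref{limit} gives $k=O(b^4)$ as soon as $b_2\ge(1+\varepsilon)c_2$ for a fixed $\varepsilon>0$.

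\medskip\noindent{\bf Remark}: We do not know whether $k=O(b^4)$ holds for all Shilla graphs, and we do not claim that our exponents are optimal. The unitary nonisotropics graphs \cite[Section 12.4]{BCN} form an infinite family of Shilla graphs with $k=b(b+1)$, so the best possible exponent for the valency lies between 2 and 5.

\begin{thebibliography}{99}
\bibitem{Bel} I. N. Belousov, Shilla distance-regular graphs with $b_2=sc_2$, Trudy Inst. Mat. i Mekh. UrO RAN 24 (2018), no. 3, 16--26.
\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-Regular Graphs, Springer, Berlin, 1989.
\bibitem{CGS} P. J. Cameron, J.-M. Goethals and J. J. Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, Indag. Math. 40 (1978), 196--206.
\bibitem{DKT} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, Electron. J. Combin. (2016), \#DS22.
\bibitem{God} C. D. Godsil, Geometric distance-regular covers, New Zealand J. Math. 22 (1993), 31--38.
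\bibitem{HHL} Z.-M. Hong, F.-T. Hu and C. Lv, Resolving a problem of Lv and Koolen on the smallest eigenvalue of distance-regular graphs, arXiv:2610.37010.
\bibitem{KB} J. H. Koolen and S. Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, J. Combin. Theory Ser. B 100 (2010), 573--584.
\bibitem{KP} J. H. Koolen and J. Park, Shilla distance-regular graphs, European J. Combin. 31 (2010), 2064--2073; arXiv:0902.3860.
\bibitem{MB17} A. A. Makhnev and I. N. Belousov, To the theory of Shilla graphs with $b_2=c_2$, Sib. \`Elektron. Mat. Izv. 14 (2017), 1135--1146.
\bibitem{MB21} A. A. Makhnev and I. N. Belousov, Shilla graphs with $b=5$ and $b=6$, Ural Math. J. 7 (2021), no. 2, 51--58.
\bibitem{MBG} A. A. Makhnev, I. N. Belousov and M. P. Golubyatnikov, On $Q$-polynomial Shilla graphs with $b=4$, Trudy Inst. Mat. i Mekh. UrO RAN 28 (2022), no. 2, 176--186.
\bibitem{MBGN} A. A. Makhnev, I. N. Belousov, M. P. Golubyatnikov and M. S. Nirova, Three infinite families of Shilla graphs do not exist, Dokl. RAN. Math. Inf. Proc. Upr. 498 (2021), 45--50.
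\end{thebibliography}

\end{document}
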